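\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for viscoelastic flows with bounded stress]{Uniqueness of Weak Solutions to the Doi Model and to Viscoelastic Flows with Bounded Stress}
\author{Claude}
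\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Yudovich type uniqueness theorem for viscous incompressible fluids carrying a microstructure that does not diffuse in space. The microstructure is only assumed to be bounded, so the elastic stress may be discontinuous and the velocity need not be Lipschitz. It follows that the Doi model is globally well posed for arbitrary initial orientation measures of bounded mass, when it is coupled to the two dimensional Navier--Stokes equations with $L^2$ initial velocity, or to the Stokes equations in two or three dimensions. The theorem also applies to bounded solutions of the Oldroyd-B and non resistive MHD systems. The proof extends the Lagrangian splitting of Pescatore and Violini \cite{PV} from pressures to stress tensors.
\end{abstract}
\maketitle

\section{Introduction}
We study the motion of a viscous incompressible fluid with microstructure on the torus $\T=\mathbb R^d/\mathbb Z^d$, $d\in\{2,3\}$,
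\begin{equation}\label{main}
\begin{cases}
\Rey\,(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\dive\Sigma(y),\qquad \dive u=0,\\
\partial_ty+u\cdot\nabla y=\cF(y,\nabla u).
\end{cases}
\end{equation}
The velocity $u$ has zero mean, and $\Rey=1$ (Navier--Stokes flow) or $\Rey=0$ (Stokes flow). The internal variable $y$ takes values in a closed subset $\cK$ of a separable Hilbert space $\cH$. We assume that $\cF:\cK\times\mathbb R^{d\times d}\to\cH$ is a Borel map and that, for some $M\ge1$, all $y,y'\in\cK$ and all matrices $A,A'$,
\begin{gather}
\|y\|+|\Sigma(y)|\le M,\qquad |\Sigma(y')-\Sigma(y)|\le M\|y'-y\|,\qquad \|\cF(y,A)\|\le M(1+|A|),\label{H1}\\
\langle\cF(y',A')-\cF(y,A),y'-y\rangle\le M(1+|A|)\|y'-y\|^2+M|A'-A|\,\|y'-y\|.\label{H2}
\end{gather}

Our main example is the \emph{Doi model} for suspensions of rods \cite{DE}. There $y=f(t,x,\cdot)$ is a nonnegative measure on the sphere $\Sp=\mathbb S^{d-1}$ of orientations, and
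\begin{equation}\label{doi}
\begin{gathered}
\cF(f,A)=-\dive\nolimits_n\bigl(fV[A,f]\bigr)+\kappa\Delta_nf,\qquad
\Sigma(f)=\int_{\Sp}\gamma_1\,df+\iint_{\Sp\times\Sp}\gamma_2\,df\,df,\\
V[A,f](n)=An-(n\cdot An)n-\nabla_n\int_{\Sp}k(n,n')\,df(n').
\end{gathered}
\end{equation}
Here $\kappa\ge0$, the interaction kernel $k$ is smooth, and $\gamma_1,\gamma_2$ are smooth and matrix valued. Conditions \eqref{H1}--\eqref{H2} hold on the set of nonnegative measures of mass at most $m$, for every $m$; see Lemma~\ref{lem:doi}.

A second family of examples consists of the \emph{differential models}
\begin{equation}\label{diff}
\cF(y,A)=\cF_0(y)+\cF_1(y)[A],
\end{equation}
where $\cF_1(y)$ is linear in $A$ and $\cF_0,\cF_1,\Sigma$ are locally Lipschitz on an open set $\mathcal O\subset\mathbb R^N$. They satisfy \eqref{H1}--\eqref{H2} on every compact set $\cK\subset\mathcal O$. This family contains the Oldroyd-B, Johnson--Segalman, Giesekus and FENE-P models, Hookean viscoelasticity ($\cF=Ay$, $\Sigma=yy^T$), and viscous non resistive magnetohydrodynamics ($\cF=Ay$, $\Sigma=y\otimes y$).
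\medskip

For a Newtonian fluid in two dimensions, the class in which weak solutions exist is also a uniqueness class \cite{Lady}. For the two dimensional Euler equations, Yudovich \cite{Yud} showed that bounded vorticity suffices for uniqueness, although the velocity is then not Lipschitz. For \eqref{main} the situation is less satisfactory. The second equation has no smoothing effect in $x$, so discontinuities of the stress persist. Moreover, it is driven by the full velocity gradient, which depends on the stress through a singular integral.

Global weak solutions were constructed by Lions and Masmoudi for the corotational Oldroyd model \cite{LM00} and for the Doi model \cite{LM07}, and by Masmoudi for the FENE dumbbell model \cite{Mas}. These proofs rest on propagation of compactness and give no uniqueness. For Hookean viscoelasticity in the plane, Hu and Lin \cite{HL} obtained global weak solutions with bounded, discontinuous deformation gradient close to the identity.

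Uniqueness is known for more regular data. The Doi model has global strong solutions for Stokes flow, by Constantin \cite{C05} and Otto and Tzavaras \cite{OT}, and for two dimensional Navier--Stokes flow, by Constantin and Masmoudi \cite{CM} and Constantin and Seregin \cite{CS}; see also \cite{CFTZ}. In \cite{CM} the distribution $f$ is of class $W^{1,r}$ in $x$, with $r>2$. For differential models, local well posedness holds in Sobolev spaces \cite{GS,FMRR}, in critical Besov spaces \cite{ChM,DAP,LTY} and, by the Lagrangian--Eulerian method of Constantin \cite{C15}, in H\"older spaces. In all these results the stress is continuous in space.

For the Doi model, however, the natural a priori estimate is only an $L^\infty$ bound. The concentration $f(t,x,\Sp)$ is transported by the flow, so it stays bounded together with the stress. This leads to the following class.

\begin{definition}\label{def:sol}
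Let $y_0:\T\to\cK$ be measurable and, if $\Rey=1$, let $u_0\in L^2(\T)$ be divergence free with zero mean. A pair $(u,y)$ is a \emph{weak solution} of \eqref{main} on $[0,T]$ if
\[
u\in L^2(0,T;H^1(\T)),\qquad y\in C_w([0,T];L^2(\T;\cH)),\qquad y(t,x)\in\cK\ \text{a.e.},\qquad y(0)=y_0,
\]
and \eqref{main} holds in the sense of distributions. If $\Rey=1$, we also require $u\in C_w([0,T];L^2(\T))$, $u(0)=u_0$ and
\begin{equation}\label{energy}
\frac12\|u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2\,ds\le\frac12\|u_0\|_{L^2}^2-\int_0^t\!\!\int_{\T}\Sigma(y):\nabla u\,dx\,ds,\qquad 0\le t\le T.
\end{equation}
\end{definition}

When $d=2$, \eqref{energy} holds automatically. To our knowledge, uniqueness in this class was open even for the Doi model with Stokes flow.

A related question for compressible fluids was recently answered by Pescatore and Violini \cite{PV}. They proved uniqueness for the two dimensional barotropic Navier--Stokes equations with merely bounded density and nonlinear pressure, going beyond Hoff's theorem for linear pressure laws \cite{Hoff}; see \cite{Szl} for the compressible Stokes system. Their argument uses the fact that the density of a particle responds only to $\dive u$, which is a local function of the pressure up to a regular remainder. We extend it to internal variables that respond to the whole of $\nabla u$, and obtain the following result.

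\begin{theorem}\label{thm:uniq}
Assume \eqref{H1}--\eqref{H2}, and let $(u_1,y_1)$ and $(u_2,y_2)$ be weak solutions of \eqref{main} on $[0,T]$ with the same initial data. If $\Rey=1$ and $d=3$, assume also that $u_2\in C([0,T];L^3(\mathbb T^3))$. Then $u_1=u_2$ and $y_1=y_2$ almost everywhere.
\end{theorem}

We call $\cK$ \emph{invariant} if, for every $Y_0\in\cK$ and every trace free $A\in L^1_{\rm loc}([0,\infty))$, the equation $Y'=\cF(Y,A(t))$ has a global solution with values in $\cK$ and $Y(0)=Y_0$.

\begin{theorem}\label{thm:wp}
Assume \eqref{H1}--\eqref{H2}, and let $\cK$ be invariant. Let either $\Rey=1$ and $d=2$, or $\Rey=0$ and $d\in\{2,3\}$. Then all data as in Definition~\ref{def:sol} generate a unique global weak solution. For every $T$, the solution depends continuously in $L^2(0,T;H^1)\times L^2((0,T)\times\T;\cH)$ on the data in $L^2\times L^2(\T;\cH)$.

In particular, existence and uniqueness hold for the Doi model \eqref{doi} whenever $f_0(x,\cdot)$ is a measurable family of nonnegative measures with $\operatorname{ess\,sup}_xf_0(x,\Sp)<\infty$.
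\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item[(i)] Neither solution is assumed to have any regularity of $y$ in $x$, and no smallness is required. For the Doi model we need no entropy bound, and rotational diffusion may be absent.
\item[(ii)] If $\Rey=1$, $d=3$ and $u_0\in L^3$, the proof shows that any two weak solutions agree for a positive time, with no further assumption on $u_2$.
\item[(iii)] Theorem~\ref{thm:wp} also covers differential models with a compact invariant set. Two examples, with $a\ge0$, are the corotational law $\cF=\Omega y-y\Omega-ay$, $\Omega=\frac12(A-A^T)$, on a ball, and the quadratic closure $\cF=Ay+yA^T-2(A:y)y-a(y-I/d)$ on $\{y=y^T\ge0,\ \tr y=1\}$.
\item[(iv)] For Oldroyd-B, Hookean viscoelasticity and MHD, we prove uniqueness of bounded solutions but not their existence. Bounded data need not be enough for such equations; see \cite{EM}. In \eqref{doi} we omit the viscous stress of the rods, as in \cite{CM}.
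\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
Write $\sigma_i:=\Sigma(y_i)$ and $\delta u:=u_1-u_2$. An energy estimate for $\delta u$ calls for a bound on $\sigma_1-\sigma_2$ in $L^2$. No closed estimate of this kind is available, because the equation for $y_1-y_2$ contains the term $\delta u\cdot\nabla y_2$. Of the four steps below, the first two and the use of a time weight in the last come from \cite{PV}. The third is the new ingredient.

\medskip\noindent
\emph{Separating displacement from the change of state.}
Let $X_i$ be the flow of $u_i$. We define the relative flow and the intermediate stress by
\begin{equation}\label{Phi}
\Phi:=X_2\circ X_1^{-1},\qquad \wt\sigma:=\sigma_2\circ\Phi .
\end{equation}
Then $\sigma_1-\wt\sigma$ compares the two states of a single particle, and is estimated in $L^2$. The remainder $\wt\sigma-\sigma_2$ comes only from moving the particles. As in \cite{Loe,CDL}, it is bounded in $H^{-1}$ by
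\[
\ell:=\|\Phi-\mathrm{id}\|_{L^2}.
\]

\medskip\noindent
\emph{Correcting the velocities.}
Let $\cS:=(-\Delta)^{-1}\PP\dive$ be the solution operator of the Stokes problem, and set
\begin{equation}\label{corr}
\Pi_i:=\cS\sigma_i,\qquad \wt\Pi:=\cS\wt\sigma,\qquad w_2:=u_2-\Pi_2,\qquad Z:=\wt\Pi-\Pi_2,\qquad \delta w:=\delta u-Z.
\end{equation}
The field $w_2$ has two spatial derivatives. It is the analogue of the effective velocity of \cite{Has} and of the effective flux of \cite{HL}. The corrector $Z$ absorbs the displacement part of the stress, so that $\delta w$ admits an energy estimate.

\medskip\noindent
\emph{Comparing the velocity gradients.}
The two states of a particle are driven by $\nabla u_1$ and $(\nabla u_2)\circ\Phi$. Their difference is
\begin{equation}\label{split}
\mathcal D:=\nabla u_1-(\nabla u_2)\circ\Phi=\nabla\delta w+\bigl[\nabla w_2-(\nabla w_2)\circ\Phi\bigr]+\bigl[\nabla\cS(\sigma_2\circ\Phi)-(\nabla\cS\sigma_2)\circ\Phi\bigr].
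\end{equation}
The last bracket is the commutator of a singular integral with the composition by $\Phi$. It has no counterpart in \cite{PV}, where the corresponding operator is local. To control it, we replace the difference of Jacobians used there by the full relative deformation. We set
\begin{equation}\label{jdef}
\begin{gathered}
E:=\nabla\Phi-I,\qquad \wh E:=(\nabla\Phi)^{-1}-I,\\
J^2:=|E|^2+|\wh E|^2+\|y_1-y_2\circ\Phi\|^2,\qquad j:=\|J\|_{L^2}.
\end{gathered}
\end{equation}
Pulling back the Stokes system by $\Phi$, we bound the commutator by $\omega(j)$, where
\[
\omega(s):=s\log(e+1/s),\qquad\omega(0):=0.
\]
Such changes of variables are standard for Lipschitz velocities \cite{Hoff,DM}, and related commutators are estimated in H\"older spaces in \cite{C15}. Here $E$ is small only in $L^2$ and need not be bounded. Yudovich's interpolation \cite{Yud} compensates for this at the cost of one logarithm. In turn, $E$ and $\wh E$ are driven by the same field $\mathcal D$, so the estimate closes.

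\medskip\noindent
\emph{The initial layer.}
The space $L^d$ is critical for the initial velocity, and this produces coefficients of size $\eta/t$ with $\eta$ small. We show that
\begin{equation}\label{Ldef}
L:=\Rey\,\|\delta w\|_{L^2}^2+j^2+\frac{\ell^2}{t}
\end{equation}
is $o(\sqrt t)$ as $t\downarrow0$, and then apply Osgood's lemma to $L/\sqrt t$.

\subsection{Notation and conventions}
We write $(\nabla u)_{ik}=\partial_ku^i$ and $(\dive\sigma)_i=\partial_k\sigma_{ik}$, with summation over repeated indices. Matrices carry the Frobenius norm, and $\PP$ is the Leray projector. The symbols $\|\cdot\|_q$ and $\|\cdot\|$ denote the norms of $L^q(\T)$ and $\cH$. Integrals without a domain are over $\T$. Constants denoted by $C$ or implicit in $\lesssim$ depend only on $M$ and $d$, whereas those in $O(\cdot)$ may depend on the solutions. The function $\omega$ is increasing and satisfies $s\le\omega(s)$ and $s\,\omega(s)\le2\omega(s^2)$.

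\subsection{AI declaration}
The results and the text of this paper were produced by a large language model, starting from \cite{PV}.

\subsection{Organization of the paper}
In Section~\ref{sec:stress} we study the relative flow, prove the commutator estimate and derive differential inequalities for $j$ and $\ell$. The energy estimate for $\delta w$ is in Section~\ref{sec:energy}, and both theorems are proved in Section~\ref{sec:proof}. The appendix collects the transport theory, the regularity of the velocity and two elementary lemmas.

\section{Stress estimates}\label{sec:stress}
In this section and the next, $(u_1,y_1)$ and $(u_2,y_2)$ are weak solutions with the same data, and $u_0\in L^d$ if $\Rey=1$. By Lemma~\ref{lem:transport},
\begin{equation}\label{sigmaeq}
\partial_t\sigma_i+\partial_k(u_i^k\sigma_i)=h_i,\qquad |h_i|\lesssim1+|\nabla u_i|.
\end{equation}
Let $\eta\in(0,1)$ be a small number, to be chosen in terms of $M$ and $d$ only. Lemma~\ref{lem:velocity} provides a time $\tau\in(0,\eta)$ and decompositions
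\[
u_i=U+z_i,\qquad z_i=\Pi_i+\zeta_i\qquad\text{on }(0,\tau),
\]
which satisfy \eqref{vU}--\eqref{vzeta}, with the same $U$ for both solutions. In particular $w_2=U+\zeta_2$. We work on $(0,\tau)$ and set
\[
\Lambda(t):=t^{-2/3}+\sum_{i=1,2}\bigl(\|\zeta_i\|_{W^{2,4}}+\|\nabla z_i\|_4^4\bigr)\in L^1(0,\tau).
\]
By the embedding $W^{1,4}\subset L^\infty$ and Young's inequality,
\begin{equation}\label{coeff}
\begin{gathered}
|\nabla u_i|\le\frac\eta t+C\Lambda+|\nabla\Pi_i|,\qquad \|u_i\|_\infty\le\frac{\eta}{\sqrt t}+C,\qquad \|\nabla u_i\|_4\le\frac\eta t+\|\nabla z_i\|_4,\\
1+t^{-1/2}+\|\nabla z_i\|_4^2+t^{-1/2}\|\nabla z_i\|_4\lesssim\Lambda .
\end{gathered}
\end{equation}

The map $\Phi(t)$ preserves Lebesgue measure. Lifting trajectories to $\mathbb R^d$, we write $\Phi=\mathrm{id}+\psi$, where
\begin{equation}\label{psi}
\psi(t,X_1(t,\xi))=\int_0^t\bigl(u_2(s,X_2(s,\xi))-u_1(s,X_1(s,\xi))\bigr)\,ds .
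\end{equation}
Thus $\ell=\|\psi\|_2$, and $\psi(t)$ has zero mean because the $u_i$ do. We first show that $\Phi$ has enough Sobolev regularity for our purposes.

\begin{lemma}\label{lem:flow}
If $\eta$ is small enough, then $\psi(t)\in W^{1,6}(\T)$ and $\det\nabla\Phi(t)=1$ for every $t\in(0,\tau)$, and
\begin{equation}\label{Jbound}
\|J(t)\|_6\lesssim1,\qquad j(t)=O(t^{1/3}).
\end{equation}
With $A_1:=\nabla u_1$ and $A_2:=(\nabla u_2)\circ\Phi$, we have in the sense of distributions
\begin{equation}\label{Eeq}
(\partial_t+u_1\cdot\nabla)E=A_2E-EA_1-\mathcal D,\qquad
(\partial_t+u_1\cdot\nabla)\wh E=A_1\wh E-\wh EA_2+\mathcal D,
\end{equation}
with zero initial data. Finally, if $v\in W^{1,4}$, $\varphi\in H^1$, and $S\in L^4$ is a matrix field with $\dive S=0$, then
\begin{equation}\label{piola}
\nabla(v\circ\Phi)=((\nabla v)\circ\Phi)(I+E),\qquad \int (S\circ\Phi):\bigl(\nabla\varphi\,(I+\wh E)\bigr)=0.
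\end{equation}
\end{lemma}

\begin{proof}
Mollify $u_i$ in space, and denote the resulting objects by $u_i^n$, $X_i^n$, $\Phi^n$, and so on. The maps $\Phi^n(t)$ are smooth volume preserving diffeomorphisms, and
\[
(\nabla\Phi^n)\circ X_1^n=\nabla X_2^n\,(\nabla X_1^n)^{-1}.
\]
Differentiating this identity and its inverse in time gives \eqref{Eeq} for the mollified fields. For them, \eqref{piola} is the chain rule together with the identity $\int S:\nabla(\varphi\circ(\Phi^n)^{-1})=0$.

Since $|\mathcal D^n|\le|A_1^n|+|A_2^n|$, Gr\"onwall's lemma gives
\begin{equation}\label{expN}
|E^n|\circ X_1^n,\ \ |\wh E^n|\circ X_1^n\ \le\ e^{N^n}-1,\qquad N^n(t,\xi):=\sum_{i=1,2}\int_0^t|\nabla u_i^n(s,X_i^n(s,\xi))|\,ds .
\end{equation}
Interpolating in \eqref{vU}, we find $\|\nabla U\|_q\le\eta\,t^{-1+d/(2q)}$ for $q\ge3$. By Minkowski's inequality, \eqref{vPi}, \eqref{vzeta} and $\tau<\eta$,
\[
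\|N^n(t)\|_q\le\sum_{i=1,2}\int_0^t\bigl(\|\nabla U\|_q+\|\nabla\zeta_i\|_\infty+\|\nabla\Pi_i\|_q\bigr)ds\lesssim\eta q,\qquad q\ge3.
\]
By H\"older's inequality the bound $\|N^n\|_q\lesssim\eta q$ extends to all $q\ge1$. Expanding the exponential and using $m^m\le e^mm!$, we obtain
\[
\int e^{6N^n}\le\sum_{m\ge0}(C\eta)^m\le2
\]
for small $\eta$. Thus $E^n$ and $\wh E^n$ are bounded in $L^\infty(0,\tau;L^6)$. Moreover,
\[
\|e^{N^n}-1\|_2\le\|N^n\|_3\|e^{N^n}\|_6\lesssim\sum_{i=1,2}\int_0^t\bigl(\|\nabla U\|_3+\|\nabla z_i\|_4\bigr)ds\lesssim t^{d/6}+t^{3/4}\lesssim t^{1/3}.
\]

We now let $n\to\infty$. By Lemma~\ref{lem:transport}, $\psi^n(t)\to\psi(t)$ in measure, and $g\circ\Phi^n\to g\circ\Phi$ in $L^q$ for every $g\in L^q$, $q<\infty$. Hence $E^n(t)\rightharpoonup E(t)$ in $L^6$. Since $6>d$, the minors of $\nabla\Phi^n(t)$ converge weakly as well. Therefore $\det\nabla\Phi=1$, and
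\[
\wh E^n=(\operatorname{cof}\nabla\Phi^n)^T-I\rightharpoonup\wh E\qquad\text{in }L^6.
\]
Also $u_1^n\to u_1$ and $A_i^n\to A_i$ strongly in $L^2((0,\tau)\times\T)$. Each product in \eqref{Eeq} and \eqref{piola} has at most one weakly convergent factor, so these identities pass to the limit.

It remains to bound $y_1-y_2\circ\Phi$. It is bounded by $2M$, and \eqref{H1} and \eqref{ode} give
\[
\|y_1-y_2\circ\Phi\|_{L^2}\lesssim\int_0^t\bigl(1+\|\nabla u_1\|_2+\|\nabla u_2\|_2\bigr)ds=O(\sqrt t).
\]
This completes the proof of \eqref{Jbound}.
\end{proof}

The next lemma is the splitting of \cite[Lemma 2.1]{PV} in our setting.

\begin{lemma}\label{lem:split}
For $(a,b)=(\infty,2)$ and for $(a,b)=(4,4)$,
\begin{equation}\label{dual}
\Bigl|\int(g\circ\Phi-g)\,\varphi\Bigr|\lesssim\ell\,\|g\|_a\|\nabla\varphi\|_b .
\end{equation}
Moreover,
\begin{equation}\label{comp}
\|g\circ\Phi-g\|_2\lesssim\min\bigl\{\ell\,\|\nabla g\|_\infty,\ j\,\|\nabla g\|_4\bigr\},
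\end{equation}
and
\begin{equation}\label{Zbound}
\|\sigma_1-\wt\sigma\|_2\lesssim j,\qquad\|Z\|_2\lesssim\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Since $\Phi$ preserves measure, the pointwise inequality for Sobolev functions (see \cite{CDL}) gives
\begin{equation}\label{max}
|\varphi\circ\Phi-\varphi|\lesssim|\psi|\bigl(\mathcal M|\nabla\varphi|+(\mathcal M|\nabla\varphi|)\circ\Phi\bigr)\qquad\text{a.e.}
\end{equation}
Furthermore $\int(g\circ\Phi-g)\varphi=\int(g\circ\Phi)(\varphi-\varphi\circ\Phi)$, so \eqref{dual} follows from H\"older's inequality. Estimate \eqref{comp} follows from \eqref{max} and the Sobolev--Poincar\'e inequality $\|\psi\|_4\lesssim\|E\|_2\le j$.

The first bound in \eqref{Zbound} expresses the Lipschitz continuity of $\Sigma$. For the second, the adjoint of $\cS$ is $\cS^*=-\nabla(-\Delta)^{-1}\PP$. Hence, for $v\in L^2$,
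\[
\Bigl|\int Z\cdot v\Bigr|=\Bigl|\int(\sigma_2\circ\Phi-\sigma_2):\cS^*v\Bigr|\lesssim\ell\,\|\nabla\cS^*v\|_2\lesssim\ell\,\|v\|_2.\qedhere
\]
\end{proof}

We turn to the commutator in \eqref{split}.

\begin{lemma}\label{lem:comm}
For almost every $t\in(0,\tau)$,
\[
\|\nabla\cS(\sigma_2\circ\Phi)-(\nabla\cS\sigma_2)\circ\Phi\|_2\lesssim\omega(j).
\]
\end{lemma}

\begin{proof}
Put $v:=\cS\sigma_2$, $\pi:=\Delta^{-1}\dive\dive\sigma_2$ and $S:=\nabla v-\pi I+\sigma_2$. Then $\dive v=0$ and $\dive S=0$. The maps $\sigma_2\mapsto\nabla v$ and $\sigma_2\mapsto\pi$ are Calder\'on--Zygmund operators, whose norms on $L^q$ grow at most linearly in $q$. Therefore
\[
g:=(|\nabla v|+|S|)\circ\Phi\qquad\text{satisfies}\qquad\|g\|_q\lesssim q\quad\text{for all }q\ge2 .
\]
By \eqref{Jbound} and Lemma~\ref{lem:osgood}(a), we have $\|gJ\|_2\lesssim\omega(j)$. It is therefore enough to bound
\[
B:=(\nabla v)\circ\Phi-\nabla\wt\Pi
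\]
by $\|gJ\|_2$.

Let $b:=v\circ\Phi-\wt\Pi$. By the chain rule in \eqref{piola}, $b\in H^1$ and
\begin{equation}\label{bB}
\nabla b=B+((\nabla v)\circ\Phi)E .
\end{equation}
Since $\tr B=0$, the gradient part of $b$ satisfies
\begin{equation}\label{bgrad}
\|\nabla(I-\PP)b\|_2=\|\dive b\|_2\lesssim\|gJ\|_2 .
\end{equation}

Next, let $\varphi\in H^1$ be divergence free. The definition of $\wt\Pi$ gives $\int(\nabla\wt\Pi+\sigma_2\circ\Phi):\nabla\varphi=0$. The second identity in \eqref{piola}, together with $I:\nabla\varphi=0$, gives
\[
\int\bigl((\nabla v)\circ\Phi+\sigma_2\circ\Phi\bigr):\nabla\varphi=-\int(S\circ\Phi):(\nabla\varphi\,\wh E).
\]
The rough term $\sigma_2\circ\Phi$ cancels when we subtract these identities, and we are left with
\[
\Bigl|\int B:\nabla\varphi\Bigr|\le\|gJ\|_2\|\nabla\varphi\|_2 .
\]
Choose $\varphi=\PP b$. By \eqref{bB},
\[
\|\nabla\PP b\|_2^2=\int\nabla b:\nabla\PP b\le2\|gJ\|_2\|\nabla\PP b\|_2 .
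\]
Together with \eqref{bgrad} and \eqref{bB}, this yields $\|B\|_2\lesssim\|gJ\|_2$.
\end{proof}

We can now estimate the growth of $j$ and $\ell$. When $\Rey=0$ we have $u_i=\Pi_i$, so $\delta w=\cS(\sigma_1-\wt\sigma)$ and
\begin{equation}\label{stokescase}
\|\delta w\|_2\lesssim\|\nabla\delta w\|_2\lesssim j\qquad(\Rey=0).
\end{equation}
Hence $\|\delta w\|_2\lesssim\sqrt L$ for both values of $\Rey$.

\begin{lemma}\label{lem:jl}
The functions $j^2$ and $\ell^2$ are absolutely continuous and, for almost every $t\in(0,\tau)$,
\begin{align}
\frac{d}{dt}j^2&\le\frac12\|\nabla\delta w\|_2^2+C\Bigl(\frac\eta t+\Lambda\Bigr)L+C\omega(L),\label{jineq}\\
\frac{d}{dt}\frac{\ell^2}{t}&\le C\Bigl(\frac\eta t+\Lambda\Bigr)L.\label{lineq}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla u_i\in L^1(0,\tau;L^4)$ and $J\in L^\infty(0,\tau;L^4)$, so the right hand sides in \eqref{Eeq} belong to $L^1(0,\tau;L^2)$. By Lemma~\ref{lem:transport}, these equations hold along almost every trajectory of $u_1$. Along the same trajectory, $y_1$ and $y_2\circ\Phi$ solve $Y'=\cF(Y,A_1)$ and $Y'=\cF(Y,A_2)$, respectively. It follows that $j^2$ is absolutely continuous. Using \eqref{H2} and $\mathcal D=A_1-A_2$, we obtain
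\[
\frac{d}{dt}j^2\lesssim\int(1+|A_1|+|A_2|)J^2+\int|\mathcal D|J .
\]
By \eqref{coeff}, \eqref{vPi} and Lemma~\ref{lem:osgood}(a), the first integral is at most
\[
C\Bigl(\frac\eta t+\Lambda\Bigr)j^2+j\,\bigl\|\bigl(|\nabla\Pi_1|+|\nabla\Pi_2|\circ\Phi\bigr)J\bigr\|_2\lesssim\Bigl(\frac\eta t+\Lambda\Bigr)j^2+j\,\omega(j).
\]
For the second integral we use \eqref{split}, which is a consequence of $u_1=w_2+\wt\Pi+\delta w$. Applying \eqref{comp} to $\nabla U$ and to $\nabla\zeta_2$, we get
\[
\|\nabla w_2-(\nabla w_2)\circ\Phi\|_2\lesssim\eta\,t^{-3/2}\ell+\|\nabla^2\zeta_2\|_4\,j\lesssim\Bigl(\frac\eta t+\Lambda\Bigr)\sqrt L .
\]
Hence, by Lemma~\ref{lem:comm},
\[
\|\mathcal D\|_2\le\|\nabla\delta w\|_2+C\Bigl(\frac\eta t+\Lambda\Bigr)\sqrt L+C\omega(j).
\]
Young's inequality and $j\,\omega(j)\le2\omega(L)$ now give \eqref{jineq}.

By \eqref{psi}, $\ell$ is absolutely continuous and $\ell'\le\|\delta u\|_2+\|u_2\circ\Phi-u_2\|_2$. We use \eqref{Zbound} for the first term, and apply \eqref{comp} to $U$ and to $z_2$ for the second:
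\[
\ell'\lesssim\|\delta w\|_2+\ell+\frac\eta t\,\ell+\|\nabla z_2\|_4\,j .
\]
Since $\ell\le\sqrt{tL}$, we conclude that
\[
\frac{d}{dt}\frac{\ell^2}{t}\le\frac{2\ell\ell'}{t}\lesssim\Bigl(t^{-1/2}+1+\frac\eta t+t^{-1/2}\|\nabla z_2\|_4\Bigr)L .
\]
In view of \eqref{coeff}, this is \eqref{lineq}.
\end{proof}

\section{Relative energy}\label{sec:energy}
We now show that $\delta w$ satisfies an energy inequality without any logarithmic loss.

\begin{lemma}\label{lem:energy}
The function $\Rey\,\|\delta w\|_2^2$ is locally absolutely continuous on $(0,\tau]$ and, almost everywhere,
\begin{equation}\label{wineq}
\frac{d}{dt}\bigl(\Rey\,\|\delta w\|_2^2\bigr)+\|\nabla\delta w\|_2^2\le C\Bigl(\frac\eta t+\Lambda\Bigr)L .
\end{equation}
\end{lemma}

\begin{proof}
For $\Rey=0$ this follows from \eqref{stokescase}. Let $\Rey=1$.

\medskip\noindent\textit{Step 1.}
Since $\wt\sigma\circ X_1=\sigma_2\circ X_2$, Lemma~\ref{lem:transport} and \eqref{sigmaeq} give $\partial_t\wt\sigma+\partial_k(u_1^k\wt\sigma)=h_2\circ\Phi$. Subtracting the equation for $\sigma_2$ and applying $\cS$, we find
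\begin{equation}\label{Zt}
\partial_tZ=\cS(h_2\circ\Phi-h_2)-\cS\partial_k\bigl(u_1^k(\wt\sigma-\sigma_2)+\delta u^k\sigma_2\bigr).
\end{equation}
In particular $\partial_tZ\in L^2(0,\tau;L^2)$, while $Z\in L^\infty(0,\tau;H^1)$.

Next, $-\Delta Z=\PP\dive(\wt\sigma-\sigma_2)$, so the momentum equations yield
\[
\partial_t\delta w-\Delta\delta w=\PP\dive(\sigma_1-\wt\sigma)-\PP\dive(u_1\otimes u_1-u_2\otimes u_2)-\partial_tZ .
\]
The velocities are bounded away from $t=0$. Hence $\delta w\in L^2(0,\tau;H^1)$ and $\partial_t\delta w\in L^2(t_0,\tau;H^{-1})$ for every $t_0>0$. We may therefore test with $\delta w$, which is divergence free and has zero mean. This gives
\[
\frac12\frac{d}{dt}\|\delta w\|_2^2+\|\nabla\delta w\|_2^2=\mathcal G_1+\mathcal G_2,
\]
where
\[
\mathcal G_1:=\int\bigl(u_1\otimes u_1-u_2\otimes u_2-(\sigma_1-\wt\sigma)\bigr):\nabla\delta w,\qquad
\mathcal G_2:=-\int\partial_tZ\cdot\delta w .
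\]

\medskip\noindent\textit{Step 2.}
By \eqref{Zbound}, $\|\delta u\|_2\lesssim\|\delta w\|_2+\ell$. Together with \eqref{coeff}, this implies
\[
|\mathcal G_1|\lesssim\Bigl[\Bigl(\frac{\eta}{\sqrt t}+1\Bigr)\bigl(\|\delta w\|_2+\ell\bigr)+j\Bigr]\|\nabla\delta w\|_2 .
\]
To estimate $\mathcal G_2$, put $\varphi:=\cS^*\delta w$. Then
\[
\|\nabla\varphi\|_2+\|\nabla\varphi\|_4+\|\nabla^2\varphi\|_2\lesssim\|\nabla\delta w\|_2,
\]
and \eqref{Zt} gives
\[
-\mathcal G_2=\int(h_2\circ\Phi-h_2):\varphi+\int(\sigma_2\circ\Phi-\sigma_2):(u_1\cdot\nabla\varphi)+\int\sigma_2:(\delta u\cdot\nabla\varphi).
\]
We apply \eqref{dual} with $(a,b)=(4,4)$ to the first integral, and with $(a,b)=(\infty,2)$ to the second. Here
\[
\|h_2\|_4\lesssim1+\|\nabla u_2\|_4,\qquad
\|\nabla(u_1\cdot\nabla\varphi)\|_2\lesssim\bigl(\|\nabla u_1\|_4+\|u_1\|_\infty\bigr)\|\nabla\delta w\|_2,\qquad\|u_1\|_\infty\lesssim\|\nabla u_1\|_4 .
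\]
The third integral is bounded by $C\|\delta u\|_2\|\nabla\varphi\|_2$. Thus, by \eqref{coeff},
\[
|\mathcal G_2|\lesssim\Bigl[\Bigl(1+\frac\eta t+\|\nabla z_1\|_4+\|\nabla z_2\|_4\Bigr)\ell+\|\delta w\|_2\Bigr]\|\nabla\delta w\|_2 .
\]
Since $\ell^2\le tL$ and $t,\eta\le1$, the square of each of the two brackets is at most $C(\eta/t+\Lambda)L$. Young's inequality proves \eqref{wineq}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Note that $u_0\in L^d$ whenever $\Rey=1$, so the two previous sections apply.

\underline{\textit{Step 1.}}
We determine the behaviour of $L$ at the initial time. Both velocities belong to $L^\infty(0,\tau;L^2)$, so \eqref{psi} gives $\ell=O(t)$. By \eqref{Jbound}, $j^2=O(t^{2/3})$. If $\Rey=1$, then $\delta w=z_1-z_2-Z$, and \eqref{vPi} and \eqref{Zbound} give $\|\delta w\|_2=O(\sqrt t)$. Altogether,
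\[
L(t)=O(t^{2/3})=o(\sqrt t)\qquad\text{as }t\downarrow0 .
\]

\underline{\textit{Step 2.}}
Adding \eqref{jineq}, \eqref{lineq} and \eqref{wineq}, we obtain
\[
L'+\frac12\|\nabla\delta w\|_2^2\le C_*\Bigl(\frac\eta t+\Lambda\Bigr)L+C_*\omega(L)\qquad\text{a.e. on }(0,\tau),
\]
where $C_*$ depends only on $M$ and $d$. We fix $\eta$ so small that Lemma~\ref{lem:flow} applies and $C_*\eta\le\frac12$. Lemma~\ref{lem:osgood}(b) then gives $L\equiv0$. From $\ell=0$ we get $\Phi=\mathrm{id}$ and $Z=0$. From $j=0$ we then get $y_1=y_2$. Finally $\delta u=\delta w=0$, since $\|\delta w\|_2\lesssim\sqrt L$. The two solutions therefore agree on $(0,\tau)$.

\underline{\textit{Step 3.}}
Let $t_*$ be the supremum of the times up to which the solutions agree, and suppose that $t_*<T$. By weak continuity, $y_1(t_*)=y_2(t_*)$. If $\Rey=1$, then also $u_1(t_*)=u_2(t_*)\in L^d$. In that case $u_2\in L^\infty(0,T;L^d)\cap L^2(0,T;H^1)\subset L^4((0,T)\times\T)$, so $u_2$ satisfies \eqref{energy} with equality. Subtracting this equality at time $t_*$ from \eqref{energy}, we see that both solutions satisfy the energy inequality starting from $t_*$.

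They are thus weak solutions on $[t_*,T]$ with the same data. Steps 1 and 2 show that they agree beyond $t_*$, which is a contradiction.
\end{proof}

The existence proof is a Lagrangian version of the propagation of compactness of Lions and Masmoudi \cite{LM00,LM07}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Fix $T>0$. By \eqref{H2} and Gr\"onwall's lemma, the solution of $Y'=\cF(Y,A)$ is unique and depends continuously on $(Y_0,A)\in\cK\times L^1(0,T)$. In particular, it depends measurably on parameters.

\underline{\textit{Step 1.}}
For $\varepsilon>0$, consider \eqref{main} with $\Sigma(y(t))$ replaced by $\Sigma(y(t-\varepsilon))$, where $y(t):=y_0$ for $t\le0$. This system can be solved on successive intervals of length $\varepsilon$. On each of them the stress is known and bounded. It determines $u$ through the Stokes or the two dimensional Navier--Stokes equations. Lemma~\ref{lem:transport} and the invariance of $\cK$ then determine $y$.

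Let $(u^n,y^n)$ be solutions with delays $\varepsilon_n\ge0$, $\varepsilon_n\to0$, whose data converge to $(u_0,y_0)$ in $L^2$. We claim that a subsequence converges, in the norms of the statement, to a weak solution with data $(u_0,y_0)$. With $\varepsilon_n>0$ this gives existence. With $\varepsilon_n=0$ it gives, together with Theorem~\ref{thm:uniq}, continuous dependence.

\underline{\textit{Step 2.}}
Put $\sigma^n(t):=\Sigma(y^n(t-\varepsilon_n))$. The velocities are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Their time derivatives are bounded in $L^2(0,T;H^{-1})$, by the momentum equation if $\Rey=1$ and by \eqref{sigmaeq} if $\Rey=0$. Along a subsequence, $u^n\to u$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$, and $\sigma^n\rightharpoonup\bar\sigma$ weakly-$*$ in $L^\infty$.

The limit $u$ solves the momentum equation with stress $\bar\sigma$. The sequence $\Sigma(y^n)$ has the same weak limit as $\sigma^n$. Passing to the limit in \eqref{sigmaeq}, we see that $\partial_t\bar\sigma+\partial_k(u^k\bar\sigma)\in L^2((0,T)\times\T)$. Hence Lemma~\ref{lem:velocity} applies to $(u,\bar\sigma)$, starting from any time $t_*<T$.

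Let $X^n$ and $X$ be the flows of $u^n$ and $u$. Set $A^n:=(\nabla u^n)\circ X^n$, $A:=(\nabla u)\circ X$ and $Y^n:=y^n\circ X^n$. Let $Y$ solve $\partial_tY=\cF(Y,A)$ with $Y(0)=y_0$, and put $y:=Y\circ X^{-1}$. Then $y$ solves the second equation in \eqref{main}, and it remains to show that $\bar\sigma=\Sigma(y)$.

By \eqref{H1}, the functions $d_n(t):=\|Y^n(t)-Y(t)\|_{L^2}$ are bounded in $C^{1/2}([0,T])$. We may thus assume that $d_n^2\to m$ uniformly, where $m(0)=0$ and $\sqrt m\in C^{1/2}([0,T])$. Since $y\circ X^n\to Y$ in $L^2$, we also have $\int_0^t\|y^n-y\|_{L^2}^2\to\int_0^tm$. As $\bar\sigma$ is the weak limit of $\sigma^n$, and translations in time are continuous in $L^2$,
\[
\limsup_n\int_0^t\|\sigma^n-\bar\sigma\|_2^2\le\limsup_n\int_0^t\|\sigma^n-\Sigma(y)\|_2^2\lesssim\int_0^tm .
\]
The energy estimate for $u^n-u$, with Ladyzhenskaya's inequality if $\Rey=1$, reads
\[
\Rey\,\frac{d}{dt}\|u^n-u\|_2^2+\|\nabla(u^n-u)\|_2^2\lesssim\|\sigma^n-\bar\sigma\|_2^2+\Rey\,\|\nabla u\|_2^2\|u^n-u\|_2^2 .
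\]
Since $(\nabla u)\circ X^n\to A$ in $L^2$, Gr\"onwall's lemma gives
\begin{equation}\label{An}
\limsup_n\int_0^t\|A^n-A\|_2^2=\limsup_n\int_0^t\|\nabla(u^n-u)\|_2^2\le C_T\int_0^tm,
\end{equation}
where $C_T$ depends on $T$ and on the data.

\underline{\textit{Step 3.}}
Suppose that $m=0$ on $[0,t_*]$ for some $t_*\in[0,T)$, and write $s=t-t_*$, so that $m=O(s)$. We use \eqref{H2}, Lemma~\ref{lem:velocity} from time $t_*$, and Lemma~\ref{lem:osgood}(a). For small $s>0$ they give
\[
\frac{d}{dt}d_n^2\le C\Bigl(\frac\eta s+1+\|\nabla\zeta\|_\infty\Bigr)d_n^2+C\omega(d_n^2)+\|A^n-A\|_2^2 .
\]
Choose $\eta$ with $C\eta\le\frac12$ and integrate from $t_*+\delta$ to $t$. Let $n\to\infty$, using \eqref{An}, and then let $\delta\to0$. For some $\Theta\in L^1$ we obtain
\[
m(t)\le R(t):=\int_{t_*}^t\Bigl[\Bigl(\frac1{2(t'-t_*)}+\Theta\Bigr)m+C\omega(m)\Bigr]dt' .
\]
Now $R=O(s)$ and $R'\le(\frac1{2s}+\Theta)R+C\omega(R)$. By Lemma~\ref{lem:osgood}(b), $m$ vanishes on a right neighbourhood of $t_*$. By continuity, $m\equiv0$ on $[0,T]$.

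Hence $y^n\to y$ in $L^2$ and $\bar\sigma=\Sigma(y)$, and \eqref{An} gives $u^n\to u$ in $L^2(0,T;H^1)$. This proves the claim of Step 1. By uniqueness, the solutions obtained for different $T$ fit together. The assertion about the Doi model follows from Lemma~\ref{lem:doi}.
\end{proof}

\appendix
\section{}
We collect here the auxiliary results used above. The first is the DiPerna--Lions theory \cite{DL}; see also \cite{CDL}.

\begin{lemma}\label{lem:transport}
Let $u\in L^2(0,T;H^1(\T))$ be divergence free. Then $u$ has a unique measure preserving flow $X$, and $X(t)$ is invertible up to null sets.
\begin{itemize}
\item[(a)] Let $g\in L^\infty(0,T;L^2)$ and $h\in L^1(0,T;L^2)$. Then $\partial_tg+\dive(gu)=h$ holds in distributions with datum $g_0$ if and only if
\[
g(t,X(t,\xi))=g_0(\xi)+\int_0^th(s,X(s,\xi))\,ds\qquad\text{a.e.}
\]
\item[(b)] If fields $u^n$ of the same kind converge to $u$ in $L^1((0,T)\times\T)$, then $X^n(t)\to X(t)$ and $X^n(t)^{-1}\to X(t)^{-1}$ in measure for every $t$.
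\end{itemize}
\end{lemma}

If measure preserving maps $\Psi^n$ converge in measure to $\Psi$, then $g\circ\Psi^n\to g\circ\Psi$ in $L^q$ for every $g\in L^q$, $q<\infty$. This follows from the density of continuous functions, and we use it together with (b).

Applying (a) to the coordinates of $y$ in an orthonormal basis, we see that the second equation in \eqref{main} is equivalent to
\begin{equation}\label{ode}
\partial_t(y\circ X)=\cF\bigl(y\circ X,(\nabla u)\circ X\bigr)\qquad\text{along almost every trajectory.}
\end{equation}
By \eqref{H1}, $\Sigma(y)\circ X$ is then absolutely continuous in time, with derivative at most $M^2(1+|\nabla u|\circ X)$. This proves \eqref{sigmaeq}.

The next lemma describes a velocity that is driven by a bounded, transported stress.

\begin{lemma}\label{lem:velocity}
Let $|\sigma|\le M$, and let $u$ solve the first line of \eqref{main} with stress $\sigma$, in the sense of Definition~\ref{def:sol}. Assume that
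\[
\partial_t\sigma+\partial_k(u^k\sigma)=h\in L^2((0,T)\times\T),
\]
and that $u_0\in L^d$ if $\Rey=1$. Set $\Pi:=\cS\sigma$. Then for every $\eta\in(0,1)$ there is $\tau\in(0,\eta)$ such that $u=U+z$ and $z=\Pi+\zeta$ on $(0,\tau)$, where $U$ depends only on $u_0$ and
\begin{gather}
\|\nabla^kU\|_\infty\le\eta\,t^{-(k+1)/2}\quad(k=0,1,2),\qquad\|\nabla U\|_d\le\eta\,t^{-1/2},\label{vU}\\
\|\nabla\Pi\|_q\lesssim q\quad(q\ge2),\qquad\|z\|_\infty\lesssim t^{\Rey/2},\label{vPi}\\
\int_0^\tau\bigl(\|\zeta\|_{W^{2,4}}+\|\nabla z\|_4^4\bigr)dt\le\eta .\label{vzeta}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\nabla\Pi$ is the Calder\'on--Zygmund inequality. If $\Rey=0$, we take $U=\zeta=0$.

Let $\Rey=1$. We use three classical results, whose proofs on $\mathbb R^d$ carry over to $\T$.
\begin{itemize}
\item[(1)] For some $\tau_0\in(0,1]$, the unforced Navier--Stokes equations with datum $u_0\in L^2\cap L^d$ have a solution $U\in C([0,\tau_0];L^d)\cap L^2(0,\tau_0;H^1)$. For this solution, $t^{1/2}\|\nabla U\|_d$ and $t^{(k+1)/2}\|\nabla^kU\|_\infty$, $k\ge0$, tend to zero as $t\downarrow0$ \cite{Kato,DD}.
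\item[(2)] A Leray--Hopf solution with force in $L^2(0,\tau_0;H^{-1})$ coincides with any weak solution in $C([0,\tau_0];L^d)\cap L^2(0,\tau_0;H^1)$ that has the same datum and force. See \cite{Lady} for $d=2$, and \cite{SvW}, \cite[Chapter 21]{LR} for $d=3$.
\item[(3)] The heat equation has maximal regularity in $L^r(0,\tau_0;L^q)$ for $1<r,q<\infty$ \cite[Chapter 7]{LR}.
\end{itemize}

We look for a solution of the form $U+z$, where
\[
z(t)=\int_0^te^{(t-s)\Delta}\PP\dive\bigl(\sigma-U\otimes z-z\otimes U-z\otimes z\bigr)\,ds .
\]
Recall that $\|e^{t\Delta}\PP\dive g\|_\infty\le C_0t^{-1/2}\|g\|_\infty$. Put $R:=4C_0M$ and $\epsilon:=\sup_{t<\tau_0}\sqrt t\,\|U\|_\infty$. We decrease $\tau_0$ until $4C_0(\epsilon+\tau_0R)\le\frac12$. The right hand side is then a contraction on the ball $\sup_tt^{-1/2}\|z\|_\infty\le R$, and its fixed point satisfies \eqref{vPi}.

The tensor under the divergence is bounded. By (3), $\nabla z\in L^r(0,\tau_0;L^4)$ for every $r<\infty$. Hence $U+z$ belongs to the class in (2), and so $u=U+z$.

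Since $-\Delta\Pi=\PP\dive\sigma$, the field $\zeta=z-\Pi$ solves
\[
\partial_t\zeta-\Delta\zeta=-\PP(u\cdot\nabla z+z\cdot\nabla U)-\cS h+\cS\partial_k(u^k\sigma),\qquad\zeta(0)=-\cS\sigma(0).
\]
The operator $\cS$ maps $L^2$ into $H^1\subset L^4$, and $\cS\partial_k$ is bounded on $L^4$. The $L^4$ norm of the right hand side is therefore
\[
O\bigl(t^{-1/2}(1+\|\nabla z\|_4)+\|h\|_2\bigr),
\]
which belongs to $L^{3/2}(0,\tau_0)$. Moreover $\|\nabla^2e^{t\Delta}\zeta(0)\|_4\lesssim t^{-1/2}\|\nabla\zeta(0)\|_4\lesssim t^{-1/2}$. By (3), $\zeta\in L^{3/2}(0,\tau_0;W^{2,4})$. We obtain \eqref{vU} and \eqref{vzeta} by taking $\tau$ small.
\end{proof}

\begin{lemma}\label{lem:doi}
Let $\cH=H^{-4}(\Sp)$, and let $\cK$ be the set of nonnegative measures on $\Sp$ of mass at most $m$. Then the Doi model \eqref{doi} satisfies \eqref{H1}--\eqref{H2}, with $M$ depending on $m$ and on the coefficients, and $\cK$ is invariant.
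\end{lemma}

\begin{proof}
In this proof, constants depend on $m$ and on the coefficients. Since $\dim\Sp\le2$, the set $\cK$ is bounded in $H^{-2}$ and compact in $\cH$. The kernels are smooth, so $\Sigma$ is bounded and Lipschitz on $\cK$. For every fixed $r$, we also have
\[
\|V[A,f]\|_{C^r}\lesssim1+|A|,\qquad\|V[A',f']-V[A,f]\|_{C^0}\lesssim|A'-A|+\|f'-f\| .
\]
This gives \eqref{H1}. With $V=V[A,f]$, $V'=V[A',f']$ and $\delta f=f'-f$, we write
\[
\cF(f',A')-\cF(f,A)=-\dive\nolimits_n(\delta f\,V)-\dive\nolimits_n\bigl(f'(V'-V)\bigr)+\kappa\Delta_n\delta f .
\]
The last term makes a nonpositive contribution to \eqref{H2}. The middle term has norm at most $C(|A'-A|+\|\delta f\|)$.

For the first term, let $Q:=(1-\Delta_n)^2$, $\mathcal L:=\dive_n(\,\cdot\,V)$ and $g:=Q^{-1}\delta f\in H^2(\Sp)$, so that $\|\delta f\|=\|g\|_{L^2(\Sp)}$. Then
\[
\langle\mathcal L\delta f,\delta f\rangle=\int_{\Sp}g\,Q^{-1}\mathcal LQg=\frac12\int_{\Sp}(\dive\nolimits_nV)g^2+\int_{\Sp}g\,Q^{-1}[\mathcal L,Q]g .
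\]
The commutator $[\mathcal L,Q]$ is a differential operator of order four, whose coefficients are linear in finitely many derivatives of $V$. Hence $|\langle\mathcal L\delta f,\delta f\rangle|\lesssim(1+|A|)\|\delta f\|^2$, and \eqref{H2} follows.

Finally, let $A\in L^1_{\rm loc}$ and $f_0\in\cK\setminus\{0\}$. The drift $V[A(t),f]$ is smooth in $n$, and Lipschitz in $f$ for the Kantorovich distance. The usual contraction argument \cite[Chapter I]{Sz} gives a McKean--Vlasov process on $\Sp$ with generator $V[A(t),f(t)]\cdot\nabla_n+\kappa\Delta_n$ and initial law $f_0/f_0(\Sp)$, where $f(t)$ is $f_0(\Sp)$ times the law of the process. This $f$ solves $f'=\cF(f,A)$ and stays in $\cK$. For $f_0=0$ we take $f=0$.
\end{proof}

We end with Yudovich's interpolation inequality and a weighted form of Osgood's lemma.

\begin{lemma}\label{lem:osgood}\leavevmode
\begin{itemize}
\item[(a)] If $\|g\|_q\lesssim q$ for all $q\ge2$ and $\|f\|_4\lesssim1$, then $\|gf\|_2\lesssim\omega(\|f\|_2)$.
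\item[(b)] Let $\tau\le1$, and let $L\ge0$ be locally absolutely continuous on $(0,\tau]$ with $L=o(\sqrt t)$ as $t\downarrow0$. If
\[
L'\le\Bigl(\frac1{2t}+\Theta\Bigr)L+C\omega(L)
\]
for some nonnegative $\Theta\in L^1(0,\tau)$, then $L\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s=\|f\|_2>0$. For $q\ge4$,
\[
\|gf\|_2\le\|g\|_q\|f\|_{2q/(q-2)}\le\|g\|_q\,s^{1-4/q}\|f\|_4^{4/q}\lesssim q\,s^{1-4/q}.
\]
The choice $q=4\log(e+1/s)$ gives $s^{-4/q}\le e$, which proves the claim.

(b) The function $F:=L/\sqrt t$ tends to zero as $t\downarrow0$. Since
\[
\log\Bigl(e+\frac1{\sqrt t\,F}\Bigr)\le\log\Bigl(e+\frac1F\Bigr)+\log\frac1t,
\]
it satisfies $F'\le\bigl(\Theta+C+C\log\frac1t\bigr)\omega(F)$. The coefficient is integrable and $\int_0^1ds/\omega(s)=\infty$. Osgood's lemma therefore gives $F\equiv0$.
\end{proof}

\end{document}
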